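\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\mc}{\mathcal}
\newcommand{\x}{\times}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Pc}{Pc}

\begin{document}

\title[Automorphism growth via the commuting graph]{Automorphism growth in virtually special groups via the commuting graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

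\begin{abstract}
Fioravanti proved that every outer automorphism of a virtually special group grows either at most polynomially or exponentially, and that its stretch factor is a weak Perron number coming from a surface, a free product or an abelian factor. We give a short proof of this theorem. It rests on two observations: upper bounds on growth spread along any invariant graph, and the components of the commuting graph let classical JSJ theory handle splittings over centralisers.

For right-angled Artin groups, the argument stays within that class and requires neither degenerations nor JSJ decompositions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial finitely generated group. Write $|g|$ for the word length of an element and $\|g\|$ for the least word length in its conjugacy class. The coarsest measure of how quickly an outer automorphism $\phi\in\Out(G)$ lengthens conjugacy classes is its \emph{stretch factor}
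\[ \str(\phi):=\sup_{g\in G}\,\limsup_{n\to\infty}\,\|\phi^n(g)\|^{1/n}. \]

For free abelian, surface and free groups, growth is described by linear algebra, Nielsen--Thurston theory \cite{FLP} and train tracks \cite{BH92,Lev09}, respectively. In each case there is no growth strictly between polynomial and exponential, and $\str(\phi)$ is a \emph{weak Perron number}: a positive algebraic integer that bounds the moduli of its Galois conjugates. Coulon, Hilion, Horbez and Levitt have determined the possible growth types in toral relatively hyperbolic groups \cite{CHHL}. For arbitrary finitely generated groups, on the other hand, intermediate growth does occur \cite{Cou22}.

This article concerns the (compact) special groups of Haglund and Wise \cite{HW08}, that is, the convex-cocompact subgroups of right-angled Artin groups (RAAGs). Our purpose is to give a simpler proof of the following result \cite[Theorem~A]{Fio25}.

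\begin{thmintro}[Fioravanti]\label{thm:A}
Every outer automorphism $\phi$ of a virtually special group $G$ has the following properties.
\begin{enumerate}
\item The number $\str(\phi)$ is weak Perron.
\item When $\str(\phi)=1$, the growth of $\phi$ is bounded by a polynomial.
\item When $\str(\phi)>1$, this value is realised on a subgroup $H\leq G$ which is a surface group, or is a free product, or has a free abelian direct factor.
\end{enumerate}
\end{thmintro}

We prove it in the quantitative form below. Here $a_n\preceq b_n$ means that $a_n\leq Cb_n$ for all $n\geq 1$, with $C$ independent of $n$.

\begin{thmintro}\label{thm:B}
For each virtually special group $G$ there is $p\in\N$ such that the following hold for every $\varphi\in\Aut(G)$, where $\lambda$ is the stretch factor of its outer class.
\begin{enumerate}
\item We have $|\varphi^n(g)|\preceq n^p\lambda^n$ for all $g\in G$.
\item If $\lambda>1$, then for some $k\geq 1$ an automorphism $\psi$ in the outer class of $\varphi^k$ preserves a finitely generated, undistorted subgroup $H=H_0\x\Z^m$, with $m\geq 0$, of one of three types.
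\begin{enumerate}
\item[(i)] $H_0$ is a closed hyperbolic surface group, and $\psi$ induces on $H/\Z^m$ a pseudo-Anosov class with dilatation $\lambda^k$.
\item[(ii)] $H_0$ is a nontrivial free product, and $\psi$ induces on $H/\Z^m$ an automorphism that is fully irreducible relative to a free factor system, with expansion factor $\lambda^k$.
\item[(iii)] $H_0$ is trivial, and $\psi|_H$ has spectral radius $\lambda^k$.
\end{enumerate}
Moreover, $\lambda$ is weak Perron and some $h\in H$ satisfies $\|\varphi^n(h)\|\succeq\lambda^n$.
\end{enumerate}
\end{thmintro}

The proof in \cite{Fio25}, which is the only other one we know, is an induction on the size of the ambient RAAG. Its inductive step compares growth on $G$ with growth on the \emph{singular subgroups}, the maximal virtual direct products in $G$. This step takes a new accessibility theorem over centralisers, a new construction of invariant splittings, a JSJ decomposition with convex-cocompact rigid vertex groups, and the theory of non-small $\R$--trees from \cite{Fio23,Fio26b}. A further argument, which goes through relative hyperbolicity, is then needed to pass from conjugacy length to word length.

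We keep the induction but use none of these ingredients. Beyond standard facts on RAAGs, cube complexes and surfaces, we quote three classical results, stated in Section~\ref{sub:splittings}: the JSJ theory of finitely presented groups, Rips theory for actions with \emph{trivial} arc-stabilisers, and the existence of train tracks. The machinery of \cite{Fio25} yields more than Theorem~\ref{thm:A}, and we do not recover its other consequences. These include the results on coarse-median preserving automorphisms and on the structure of $\Out(G)$, and the finer property of the top growth rate called docility there.

\smallskip
{\bf On the proof.}
Join two nontrivial elements of $G$ when they commute, and call the components of the resulting graph \emph{blocks}. There are three main points.

First, an upper bound on growth passes from the vertex groups of an invariant graph to the stabiliser of each of its components (Lemma~\ref{lem:graph}). The graph does not have to be a tree. Applied to the graph recording intersections of singular subgroups, this controls growth on the stabiliser of every block. For a one-ended RAAG, the whole group stabilises a block and the inductive step is over.

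Second, in general we split $G$ over subgroups that lie in a block, \emph{relative to the stabilisers of blocks}. Non-cyclic edge groups are then automatically elliptic in every splitting, so classical JSJ theory applies. For a similar reason, an arc with nontrivial stabiliser in a limiting $\R$--tree produces a splitting directly, with no stability hypothesis (Proposition~\ref{prop:degeneration}). This bounds growth on rigid vertex groups up to conjugation. We never need block stabilisers or rigid vertex groups to be convex-cocompact, or even undistorted.

Third, the conjugating elements can be chosen inside a singular subgroup. There the inductive hypothesis bounds their length (Lemma~\ref{lem:anchor}).

\smallskip
{\bf Relation to earlier work.}
The inductive scheme, and the use of singular subgroups, $G$--parabolic subgroups and the coordinate trees of a RAAG, are due to Fioravanti \cite{Fio23,Fio25}. The lemmas in Sections~\ref{sub:special} and~\ref{sub:singular} are known from those papers, and Lemma~\ref{lem:arc} is a weak form of the analysis of arc-stabilisers in \cite{Fio23}. Section~\ref{sub:products} consists of coarse versions of combination results in \cite{Fio25,Fio26a}. We include proofs of all of these. For trees, a sharper form of Lemma~\ref{lem:graph} is \cite[Proposition~4.2]{Fio26a}, and the products used in our proof of that lemma are the ``palangres'' of \cite{CHHL}. Chaining product subgroups is the idea behind thickness \cite{BDM09}, and it is used for automorphisms of RAAGs in \cite{CCV07}. The graph in Section~\ref{sub:JSJ} is a variant of Guirardel and Levitt's tree of cylinders \cite{GL11}, and our extraction of a simplicial tree from a discrete orbit is in the spirit of \cite{Lev94}.

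\smallskip
{\bf Structure of paper.}
Section~\ref{sect:prelims} collects background. Section~\ref{sect:combination} proves Lemma~\ref{lem:graph} and treats direct products, free products and surfaces. Section~\ref{sect:blocks} studies blocks and the associated splittings. The induction is carried out in Section~\ref{sect:growth}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Special groups}\label{sub:special}

Let $A=A_\G$ be the RAAG on a graph $\G$ with $r$ vertices, with its standard word metric $d$. We regard $A$ as the vertex set of the universal cover of the Salvetti complex, a CAT(0) cube complex. Walls are labelled by vertices of $\G$, and walls that cross have adjacent labels. A point has a unique nearest point, its \emph{gate}, in any nonempty convex set. A wall separating the gates of two points also separates the points. The walls separating a closest pair of points in two convex sets are exactly those separating the sets.

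A subgroup $G\leq A$ is \emph{convex-cocompact} if it acts cofinitely on a nonempty convex subset $X\subseteq A$. Special groups are the groups that embed in some RAAG in this way \cite{HW08}. They are finitely presented, and their cyclic subgroups are undistorted. In Sections~\ref{sub:special}, \ref{sub:singular}, \ref{sect:blocks} and~\ref{sub:step} we fix such $G$ and $X$. Conjugating, we assume that $1\in X$, so that $G\subseteq X$ and $d$ is bi-Lipschitz equivalent on $G$ to a word metric.

\emph{Parabolic} subgroups of $A$ are conjugates of the $A_\D$, for induced subgraphs $\D\subseteq\G$. We write $\ast$ for the join of graphs and $\D^\perp$ for the subgraph of vertices adjacent to all of $\D$. The following facts are standard \cite{Bau81,Ser89,AM15}.
\begin{enumerate}
\item[(R1)] Roots in $A$ are unique. So $A$ is torsion-free, $Z_A(g^j)=Z_A(g)$ for $j\neq 0$, and parabolic subgroups, being retracts, are closed under taking roots. Every non-abelian subgroup of $A$ contains $F_2$.
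\item[(R2)] Intersections of parabolic subgroups are parabolic. If $aA_\D a^{-1}\lneq bA_\Lambda b^{-1}$, then $\D\subsetneq\Lambda$. Hence each subset $K$ lies in a least parabolic subgroup $\Pc(K)$. The normaliser of $A_\D$ is $A_{\D\ast\D^\perp}$.
\item[(R3)] If $g\neq 1$ and $\Pc(g)$ is conjugate to $A_\D$, where $\D$ is not a nontrivial join, then the centraliser of $g$ in $\Pc(g)$ is cyclic.
\end{enumerate}
The intersection of $G$ with a parabolic subgroup is called \emph{$G$--parabolic}. For $x\in X$, set $G(x,\D):=G\cap xA_\D x^{-1}$.

\begin{lem}\label{lem:parabolic}
\leavevmode
\begin{enumerate}
\item The group $G(x,\D)$ acts cofinitely on $X\cap xA_\D$. So it is undistorted in $G$, and it is conjugate in $A$ to a convex-cocompact subgroup of $A_\D$.
\item If $\D=\D_1\ast\D_2$, then $G(x,\D_1)\x G(x,\D_2)$ has finite index in $G(x,\D)$.
\item For each $K\leq G$, we can write $\Pc(K)=xA_\D x^{-1}$ with $x\in X$. So every $G$--parabolic subgroup has the form $G(x,\D)$, and there are finitely many of them up to $G$--conjugacy.
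\end{enumerate}
\end{lem}
\begin{proof}
An element of $G$ taking one point of $xA_\D$ to another lies in $G(x,\D)$, which gives (1). A convex subset of a product is a product. Hence both groups in (2) act freely and cofinitely on $X\cap xA_\D$.

For (3), let $\Pc(K)=aA_\D a^{-1}$ and let $x$ be the gate of $a$ in $X$. For $k\in K$, the walls separating $x$ from $kx$ separate $a$ from $ka$, so their labels lie in $\D$. Thus $\Pc(K)\leq xA_\D x^{-1}$, and equality holds by (R2). Finally, a $G$--parabolic subgroup $K$ equals $G\cap\Pc(K)$.
\end{proof}

\subsection{Singular subgroups}\label{sub:singular}

A \emph{virtual product} is a group with a finite-index subgroup that is a direct product of two infinite groups. Call $G(x,\D_1\ast\D_2)$ a \emph{join subgroup} if it projects nontrivially to both factors $xA_{\D_i}x^{-1}$. Join subgroups are virtual products, by Lemma~\ref{lem:parabolic}(2).

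\begin{lem}\label{lem:join}
\leavevmode
\begin{enumerate}
\item If $K\neq\{1\}$ is $G$--parabolic, then $N_G(K)$ is either $K$ or a join subgroup.
\item If $g\in G\setminus\{1\}$, then $Z_G(g)$ is cyclic or lies in a join subgroup.
\item Every virtual product in $G$ lies in a join subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Pc(K)=xA_\D x^{-1}$ with $x\in X$. Then $N_G(K)=G(x,\D\ast\D^\perp)$. If this group projects trivially to the second factor, it equals $K$. This proves (1).

Similarly, write $\Pc(g)=xA_\D x^{-1}$, so that $Z_G(g)\leq G(x,\D\ast\D^\perp)$. If $\D$ is a nontrivial join, the latter is a join subgroup, by minimality of $\Pc(g)$. The same is true if it projects nontrivially to $xA_{\D^\perp}x^{-1}$. Otherwise $Z_G(g)$ is cyclic by (R3). This proves (2).

By (R1), it suffices to prove (3) for $H=H_1\x H_2$ with both factors nontrivial. The group $H$ normalises $K:=G\cap\Pc(H_1)$, so by (1) we may assume that $H\leq K$. Any $h\in H_2\setminus\{1\}$ has non-cyclic centraliser containing $H_1$. By (2), some join subgroup contains $H_1$. Being $G$--parabolic, it contains $K$.
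\end{proof}

Chains of $G$--parabolic subgroups have bounded length. Hence each virtual product in $G$ lies in a maximal one, and these maximal ones are join subgroups. They are the \emph{singular subgroups} of $G$. They are permuted by $\Aut(G)$ and form finitely many conjugacy classes.

\subsection{Splittings and $\R$--trees}\label{sub:splittings}

Here $G$ is any finitely generated group, and we follow \cite{GL17}. Actions on simplicial trees are taken to be minimal and without inversions. Such an action is a \emph{splitting} if the tree is not a point. The trivial group counts as cyclic.

An \emph{$(\mc A,\mc H)$--tree} has edge groups in the family $\mc A$, and all groups in the family $\mc H$ are elliptic in it. A subgroup is \emph{universally elliptic} if it is elliptic in every $(\mc A,\mc H)$--tree, and a tree is universally elliptic if its edge groups are. A \emph{JSJ tree} is a universally elliptic $(\mc A,\mc H)$--tree whose vertex groups are elliptic in every universally elliptic $(\mc A,\mc H)$--tree. All JSJ trees thus have the same elliptic subgroups. A vertex group of a JSJ tree is \emph{rigid} if it is universally elliptic, and \emph{flexible} otherwise.

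A splitting of a vertex group of $T$, relative to the incident edge groups, can be used to refine $T$. In particular, if the edge groups of $T$ are elliptic in $T'$, then some refinement of $T$ maps equivariantly to $T'$.

We now state the three results that we quote. The first combines Theorems~1 and~4 of the introduction to \cite{GL17}, in their relative form. Its first part comes from Dunwoody's accessibility, and its second goes back to Rips and Sela \cite{RS97}.

\begin{thm}\label{thm:JSJ}
Let $G$ be finitely presented and torsion-free, and let $\mc H$ consist of finitely many conjugacy classes of finitely generated subgroups.
\begin{enumerate}
\item For any family $\mc A$ closed under conjugation and taking subgroups, there is a JSJ tree for $(\mc A,\mc H)$ with finitely generated edge and vertex groups.
\item If $\mc A$ is the family of cyclic subgroups, then a flexible vertex group either is slender (all its subgroups are finitely generated), or is the fundamental group of a compact surface, with each nontrivial incident edge group conjugate into a boundary subgroup.
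\end{enumerate}
\end{thm}

The second is due to Rips and Sela \cite{Sel97}. We use Guirardel's relative version, see the Main Theorem of \cite{Gui08} and its first corollary.

\begin{thm}\label{thm:Rips}
Let a finitely generated, torsion-free group $V$ act minimally on an $\R$--tree $R$, with trivial arc-stabilisers and no fixed point. Let $\mc K$ be a finite family of elliptic subgroups. If $R$ is not a line, then $V$ splits over a cyclic subgroup relative to $\mc K$.
\end{thm}

The third is \cite[Theorem~8.24]{FM15}, which extends \cite{BH92}. It is applied to a free factor system that is maximal among the proper ones that carry the non-cyclic Grushko factors and are invariant under a power of $\varphi$.

\begin{thm}\label{thm:tt}
Let $G$ be a nontrivial free product and $\varphi\in\Aut(G)$. After replacing $\varphi$ by a power, there is a splitting $T$ of $G$ with trivial edge groups, relative to whose vertex groups $\varphi$ is fully irreducible, and there is a map $f\colon T\to T$ such that:
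\begin{enumerate}
\item $f(gx)=\varphi(g)f(x)$ for all $g,x$, and $f$ takes vertices to vertices;
\item all iterates of $f$ are injective on each edge;
\item for a $G$--invariant metric, $f$ multiplies the length of every edge by the same number $\nu\geq 1$, the \emph{expansion factor}.
\end{enumerate}
\end{thm}

We also need a well-known fact about distortion.

\begin{lem}\label{lem:undistorted}
If all edge groups of a splitting of $G$ are cyclic and undistorted, then every finitely generated vertex group $Q=G_w$ is undistorted.
\end{lem}
\begin{proof}
Let $g_0=1,g_1,\dots,g_l$ be a geodesic in $G$ ending in $Q$. Mark an index $i$ if the segment $[g_iw,g_{i+1}w]$ contains $w$. The first and last indices are marked. For marked $i$, the vertex $g_i^{-1}w$ lies in a fixed finite set, so $g_i$ is boundedly close to some $q_i\in Q$. It suffices to bound $|q_i^{-1}q_j|_Q$ by a constant times $j-i$, for consecutive marked indices $i<j$. This is clear if $j=i+1$.

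Otherwise, the $i$--th and $j$--th segments contain the same edge $e$ at $w$. The edges $q_i^{-1}e$ and $q_j^{-1}e$ lie in a fixed finite set, and $q_i^{-1}q_j$ takes the second to the first. So $q_i^{-1}q_j$ lies in one of finitely many cosets of edge groups in $Q$. On these cosets, $|\cdot|_Q$ is bounded by a multiple of $|\cdot|_G$.
\end{proof}

\section{Combining growth estimates}\label{sect:combination}

In this section $G$ is any finitely generated group. We name the property that we will prove by induction, and we show that it survives the elementary ways of assembling groups.

\subsection{Standard growth}

\begin{defn}
Let $\varphi\in\Aut(G)$, $\lambda\geq 1$ and $p\in\N$.
\begin{enumerate}
\item A subset of $G$ is \emph{$(\lambda,p)$--slow} for $\varphi$ if each of its elements satisfies $|\varphi^n(g)|\preceq n^p\lambda^n$. Lengths are measured in $G$.
\item The number $\lambda$ is \emph{realised} for $\varphi$ if $\lambda=1$, or if there are $k,\psi,H$ of type (i), (ii) or (iii) as in Theorem~\ref{thm:B}(2).
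\item The group $G$ has \emph{standard growth} if there is $p=p(G)$ such that, for every $\varphi\in\Aut(G)$, the group $G$ is $(\lambda,p)$--slow for some realised $\lambda$.
\end{enumerate}
\end{defn}

The next lemma is the only place where we need lower bounds.

\begin{lem}\label{lem:lower}
If $\lambda>1$ is realised for $\varphi$ on $H$, then $\lambda$ is weak Perron and $\|\varphi^n(h)\|\succeq\lambda^n$ for some $h\in H$.
\end{lem}
\begin{proof}
In all three types, $\nu:=\lambda^k$ is the spectral radius of an integer matrix. So $\lambda^{2k}=\alpha\bar\alpha$ for an eigenvalue $\alpha$. The Galois conjugates of $\alpha\bar\alpha$ are products of two eigenvalues, and it follows that $\lambda$ is weak Perron.

Next, we find an isometric action of $H$ and some $h\in H$ such that $\psi^n(h)$ has stable translation length $c\nu^n$, with $c>0$. In type~(i), use the $\R$--tree dual to the appropriate invariant foliation. In type~(iii), let $H$ act on $\mathbb C$ by translations, through a linear form that is an eigenvector for $\alpha$. In type~(ii), use the tree $T$ of Theorem~\ref{thm:tt}. For an edge $e$ and large $j$, the segment $f^j(e)$ crosses two distinct oriented edges $e'$ and $he'$ in the same orbit. The axis of $h$ is covered by translates of the subsegment that begins with $e'$ and ends with $he'$, and consecutive translates share an edge. So each $f^n$ is injective on this axis, and it multiplies the translation length by $\nu^n$.

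Since $H$ is undistorted, we obtain
\[ \nu^n\preceq\lim_{j\to\infty}\tfrac1j|\psi^n(h)^j|_H\preceq\lim_{j\to\infty}\tfrac1j|\psi^n(h)^j|_G\leq\|\varphi^{kn}(h)\|. \]
As $\varphi$ is bi-Lipschitz for $\|\cdot\|$, the lemma follows.
\end{proof}

Thus the number $\lambda$ in the definition of standard growth is the stretch factor, and Theorem~\ref{thm:B} amounts to saying that virtually special groups have standard growth.

Consider the mapping torus $G_\varphi=G\rtimes_\varphi\langle t\rangle$. Acting on $G$ by conjugation, the elements $s\in Gt$ give all automorphisms in the outer class of $\varphi$, and we speak of slowness for $s$ accordingly. For $g\in G$, we have
\[ (gs)^ns^{-n}=g\,(sgs^{-1})\cdots(s^{n-1}gs^{1-n}), \]
and therefore
\begin{equation}\label{eq:change}
g\text{ is $(\lambda,q)$--slow for }s\quad\Longrightarrow\quad|(gs)^ns^{-n}|\preceq n^{q+1}\lambda^n.
\end{equation}
In this situation, $s$ and $gs$ have the same $(\lambda,q+1)$--slow elements.

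\begin{rmk}\label{rmk:moves}
When checking standard growth, we may replace $\varphi$ by a power $\varphi^j$, and $\lambda$ by $\lambda^j$. By \eqref{eq:change}, we may also change $\varphi$ within its outer class, at the cost of adding $1$ to $p$. If $s\in Gt$ normalises an undistorted subgroup $K$, then any number realised for $s|_K$ is realised for $\varphi$. We use these facts without further mention.
\end{rmk}

\subsection{Invariant graphs}

Say that an action of $G_\varphi$ on a graph is \emph{neat} if every vertex and every oriented edge is fixed by an element of $Gt$. When $G$ has finitely many orbits of vertices and edges, the action becomes neat on replacing $\varphi$ by a power.

\begin{lem}\label{lem:graph}
Let $G_\varphi$ act neatly on a graph. Suppose that, for each vertex $y$, the stabiliser $G_y$ is $(\lambda,q)$--slow for some $s_y\in Gt$ fixing $y$. If $s\in Gt$ fixes a vertex in a component $Y$, then the $G$--stabiliser of $Y$ is $(\lambda,q+1)$--slow for $s$.
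\end{lem}
\begin{proof}
For $s_1,s_2\in Gt$, write $s_1\approx s_2$ if $|s_1^ns_2^{-n}|\preceq n^{q+1}\lambda^n$. This is an equivalence relation. The elements of $Gt$ fixing $y$ form the coset $G_ys_y$, so they are all equivalent by \eqref{eq:change}. Adjacent vertices are fixed by a common element of $Gt$. Hence all elements of $Gt$ that fix a vertex of $Y$ are equivalent. If $g\in G$ preserves $Y$, we get $g^{-1}sg\approx s$, which says that $|g^{-1}\cdot s^ngs^{-n}|\preceq n^{q+1}\lambda^n$.
\end{proof}

\subsection{Products and surfaces}\label{sub:products}

\begin{prop}\label{prop:combination}
The group $G$ has standard growth in each of the following cases.
\begin{enumerate}
\item A finite-index subgroup $G_0\leq G$ has standard growth.
\item $G=L_1\x\dots\x L_a\x\Z^m$, where the $L_i$ are centreless, directly indecomposable and have standard growth.
\item The non-cyclic freely indecomposable free factors of $G$ have standard growth. In particular, this covers free groups.
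\item $G$ is a closed surface group.
\end{enumerate}
\end{prop}
\begin{proof}
(1) After taking a power, $\varphi$ preserves $G_0$ and each of its cosets. Given $g\in G$, write $\varphi(g)=gu$ with $u\in G_0$. Then $\varphi^n(g)=gu\varphi(u)\cdots\varphi^{n-1}(u)$, so we can take $p(G)=p(G_0)+1$.

\smallskip
(2) The automorphism $\bar\varphi$ induced on $L:=G/\Z^m=\prod L_i$ permutes the factors. Indeed, decompose $g\in L_i$ along the product $\prod_j\bar\varphi(L_j)$. Each component commutes with the centraliser of $g$, hence with $\prod_{l\neq i}L_l$, and so it lies in $L_i$. By indecomposability, $L_i$ lies in a single $\bar\varphi(L_j)$. The symmetric argument gives equality.

After taking a power, we thus have $\varphi(g,z)=(\bar\varphi(g),\beta(g)+Bz)$, where $\bar\varphi=\prod\varphi_i$, the map $\beta\colon L\to\Z^m$ is a homomorphism, and $B\in{\rm GL}_m(\Z)$. Let $\lambda$ be the largest of $1$, the stretch factors of the $\varphi_i$ and the spectral radius of $B$. Let $p$ bound the $p(L_i)$. The last coordinate of $\varphi^n(g,z)$ is
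\[ B^nz+\sum_{j<n}B^{n-1-j}\beta(\bar\varphi^j(g)), \]
so $G$ is $(\lambda,p+m)$--slow. If $\lambda>1$, it is realised either on $\Z^m$, or on $H\x\Z^m$ for a subgroup $H\leq L_i$ realising it for $\varphi_i$.

\smallskip
(3) Cyclic groups clearly have standard growth. We induct on the number of factors in a Grushko decomposition, and we may assume that there are at least two. Proper free factors of $G$ have standard growth by induction. They have finitely many isomorphism types, so a single exponent $p$ serves for all of them.

Take $f\colon T\to T$ and $\nu$ from Theorem~\ref{thm:tt}. After taking a power, $f$ fixes some vertex $o$ of the graph of groups $T/G$, as well as each vertex with nontrivial group. A path in $T/G$ is a word $a_0e_1a_1\cdots e_la_l$, with edges $e_i$ and letters $a_i$ in vertex groups. The map $f$ induces a substitution $f_*$, which replaces each edge by a fixed path and applies an automorphism to each nontrivial vertex group. On loops at $o$, it represents the outer class of $\varphi$. Let $\lambda$ be the largest of $\nu$ and the stretch factors of these vertex automorphisms. It is realised.

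Fix a loop $\gamma$. The unreduced word $f_*^j(\gamma)$ has $\preceq\nu^j$ edges. So the $j$--th application of $f_*$ creates $\preceq\nu^j$ new letters, all from a fixed finite set. In $f_*^n(\gamma)$, each of these has been acted on $n-j$ times. The element represented by $f_*^n(\gamma)$ therefore has length
\[ \preceq\nu^n+\sum_{j=0}^n\nu^j(n-j+1)^p\lambda^{n-j}\preceq n^{p+1}\lambda^n. \]

\smallskip
(4) By (1) and (2), we may assume that the surface is orientable and hyperbolic. After taking a power, $\varphi$ is inner, or pseudo-Anosov, or preserves an essential simple closed curve \cite{FLP}. Inner automorphisms grow at most linearly. A pseudo-Anosov map with dilatation $\lambda$ is $\lambda$--Lipschitz for its singular flat metric and has a power with a fixed point, which gives the required bound. In the last case, $G_\varphi$ acts on the tree dual to the curve. Its vertex groups are free of bounded rank, and undistorted by Lemma~\ref{lem:undistorted}. We conclude by (3) and Lemma~\ref{lem:graph}, with $\lambda$ the largest stretch factor on a vertex group.
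\end{proof}

\section{The commuting graph}\label{sect:blocks}

We return to a convex-cocompact subgroup $G\leq A$. In this section we construct two $\Aut(G)$--invariant graphs to which Lemma~\ref{lem:graph} will be applied. We then bound growth on rigid subgroups, up to conjugation.

\subsection{Blocks}\label{sub:blocks}

A \emph{block} is a class of the equivalence relation on $G\setminus\{1\}$ generated by commutation. Automorphisms permute blocks. For a block $c$, set
\[ N_c:=\{g\in G\mid gcg^{-1}=c\}, \]
and note that $c\subseteq N_c$. A subset of $G$ is \emph{elementary} if it meets at most one block. Abelian subgroups are elementary. So are direct products of two nontrivial groups, and hence virtual products, as each element commutes with its powers.

If $g\neq 1$ and $Z_G(g)$ is cyclic, then (R1) shows that the block $c$ of $g$ is $Z_G(g)\setminus\{1\}$, and that $N_c=Z_G(g)$. We call such blocks \emph{cyclic} and the others \emph{singular}. By Lemma~\ref{lem:join}(2), the centraliser of any element of a singular block lies in a singular subgroup.

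Define a graph $\mc Y$ as follows. Its vertices are the nontrivial subgroups $S\cap S'$, where $S,S'$ are singular and possibly equal. Each vertex is joined to the singular subgroups that properly contain it. The group $\Aut(G)$ acts on $\mc Y$.

\begin{lem}\label{lem:network}
The group $G$ acts on $\mc Y$ with finitely many orbits of vertices and edges. Each vertex-stabiliser is $G$--parabolic and lies in a singular subgroup. The components of $\mc Y$ are in equivariant bijection with the singular blocks.

In particular, there are finitely many $G$--orbits of singular blocks $c$, and each $N_c$ is finitely generated.
\end{lem}
\begin{proof}
Vertices are $G$--parabolic, and those contained in a singular subgroup $S$ are $S$--parabolic. The first claim follows by applying Lemma~\ref{lem:parabolic}(3) to $G$ and to $S$. The second is Lemma~\ref{lem:join}(1).

Each vertex meets exactly one block, this block is singular, and adjacent vertices meet the same one. Conversely, let $g_0,\dots,g_l$ lie in a singular block, with consecutive terms commuting. Choose singular subgroups $S_i\geq Z_G(g_i)$. Then $g_i\in S_i\cap S_{i+1}$, so all $S_i$ lie in one component, together with every singular subgroup containing some $g_i$. This gives the bijection. Finally, $N_c$ acts cofinitely on a connected graph with finitely generated vertex-stabilisers.
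\end{proof}

\subsection{Almost-fixed arcs}

For $v\in\G$, let $T_v$ be the tree dual to the walls labelled $v$, and let $\pi_v\colon A\to T_v$ be the equivariant projection. Its fibres are convex, vertex-stabilisers in $A$ are parabolic, and
\[ d(x,y)=\sum_{v\in\G}d(\pi_vx,\pi_vy). \]
Let $X_v$ be the subtree with vertex set $\pi_v(X)$, and let $M$ be the number of $G$--orbits in $X$.

\begin{lem}\label{lem:pigeonhole}
Let $a,b\in X_v$ be vertices with $d(a,b)>M$. Then some $z\in G$ centralises $G_a\cap G_b$ and takes an edge of $[a,b]$ to a different edge of $[a,b]$.
\end{lem}
\begin{proof}
Choose a closest pair $x,y$ in the convex sets $X\cap\pi_v^{-1}(a)$ and $X\cap\pi_v^{-1}(b)$. Let $\mc W$ be the set of walls separating these sets. For $k\in G_a\cap G_b$, the pair $kx,ky$ is also a closest pair, so $\mc W$ is exactly the set of walls separating either pair. A wall separating $x$ from $kx$ is not in $\mc W$, and so it separates $\{x,y\}$ from $\{kx,ky\}$. It therefore crosses every wall in $\mc W$. Looking at labels, we see that $x^{-1}kx$ commutes with $x^{-1}u$ for every $u$ on a geodesic from $x$ to $y$.

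Such a geodesic lies in $X$ and has more than $M$ edges of the form $\{u,uv\}$. These project to distinct edges of $[a,b]$. For two of them, $\{u,uv\}$ and $\{u',u'v\}$, we have $z:=u'u^{-1}\in G$. As $x^{-1}zx=(x^{-1}u')(x^{-1}u)^{-1}$, the element $z$ commutes with every $k\in G_a\cap G_b$.
\end{proof}

\begin{lem}\label{lem:arc}
There is a constant $C$ with the following property. Suppose that each element of $F\subseteq G$ moves two vertices $a,b\in X_v$ by at most $D$, where $D\geq 1$ is an integer. If $d(a,b)\geq CD$, then $F$ is elementary.

Consequently, if each element of a non-elementary set moves $x,y\in X$ by at most $D$, then $d(x,y)\leq rCD$.
\end{lem}
\begin{proof}
Let $J_0$ be a central subsegment of $[a,b]$ with $M+1$ edges. For $i\leq r+1$, let $J_i$ be its $iD$--neighbourhood in $[a,b]$. Choose $C$ so large that $J_{r+1}$ is at distance $\geq 5D$ from $a$ and $b$. On the points of $[a,b]$ at distance $\geq D$ from both ends, each element of $F^{\pm 1}$ acts as a translation along $[a,b]$ by at most $D$. So these elements map $J_i$ into $J_{i+1}$, and their commutators fix each $J_i$ pointwise.

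The pointwise stabilisers of the $J_i$ in $A$ form a descending chain of parabolic subgroups. By (R2), those of $J_i$ and $J_{i+1}$ coincide for some $i\leq r$. Let $K$ be the intersection of this group with $G$. Then $F$ normalises $K$, and commutators of elements of $F$ lie in $K$. If $K$ is trivial, the elements of $F$ commute. Otherwise, Lemma~\ref{lem:pigeonhole} provides an element of $N_G(K)\setminus K$. Then $N_G(K)$ is a join subgroup by Lemma~\ref{lem:join}(1), and it contains $F$.
\end{proof}

\begin{lem}\label{lem:projection}
Let $S=G(x,\D)$ and $Y=X\cap xA_\D$. If $g\in G$ satisfies $Z_G(g)\leq S$, then $d(y,Y)\leq rM+d(y,gy)$ for all $y\in X$.
\end{lem}
\begin{proof}
Let $y'$ be the gate of $y$ in $Y$. For each $v$, the segment $J=[\pi_vy',\pi_vy]$ is the shortest path from the $S$--invariant subtree spanned by $\pi_v(Y)$ to $\pi_vy$. Suppose that $J$ is longer than $M+d(\pi_vy,g\pi_vy)$. Since $g\in S$, it then fixes an initial segment of $J$ longer than $M$. By Lemma~\ref{lem:pigeonhole}, an element of $Z_G(g)$ takes an edge of $J$ to another one. This is impossible, because $S$ preserves distance to $\pi_v(Y)$. Now sum over $v$.
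\end{proof}

\subsection{Splitting relative to blocks}\label{sub:JSJ}

In this subsection, assume that $G$ is nontrivial, does not split over the trivial group, and is not a closed surface group. Let $\mc A$ be the family of elementary subgroups, and set $\mc H:=\{N_c\mid c\text{ singular}\}$. Both families are $\Aut(G)$--invariant. By Lemma~\ref{lem:network} and Theorem~\ref{thm:JSJ}(1), there is a JSJ tree $T$ for $(\mc A,\mc H)$ with finitely generated edge and vertex groups. Each edge group is nontrivial, so it meets exactly one block.

Let $\mc V$ be the set of non-elementary vertex groups of $T$. Each of them fixes a single vertex, and so is self-normalising. They are the maximal elliptic subgroups that are not elementary, so $\mc V$ is $\Aut(G)$--invariant. If $\mc V=\emptyset$, then all vertex groups meet the same block $c$, and $G=N_c$. This block is singular, as $G$ is not cyclic.

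Let $\mc C$ consist of the singular blocks that meet a group in $\mc V$, and of the cyclic blocks that meet at least two. Let $\mc B$ be the bipartite graph on $\mc V\sqcup\mc C$ in which $V$ is joined to $c$ when $V\cap c\neq\emptyset$. The group $\Aut(G)$ acts on $\mc B$.

\begin{lem}\label{lem:B}
If $\mc V\neq\emptyset$, then $\mc B$ is connected and has finitely many $G$--orbits of vertices and edges. The block of each edge group of $T$ lies in $\mc C$.
\end{lem}
\begin{proof}
Consider a segment of $T$ whose endpoints have stabilisers in $\mc V$ and whose interior vertices do not. All its edge groups meet the same block, which therefore lies in $\mc C$ and is adjacent to both endpoint groups. So $\mc B$ is connected. By minimality of $T$, every edge lies in such a segment.

Now let $(G_w,c)$ be an edge of $\mc B$. The group $N_c$ is elliptic in $T$, as it either lies in $\mc H$ or is cyclic with a nontrivial elliptic element. Suppose that $N_c$ fixes a vertex other than $w$, or that $c$ meets a second group in $\mc V$. Then some element of $c$ fixes both $w$ and another vertex, and so it fixes an edge at $w$. This oriented edge determines the pair $(G_w,c)$. In the remaining case, $c$ is singular and $w$ is the only vertex fixed by $N_c$, so $c$ determines the pair. There are finitely many orbits of edges of $T$ and of singular blocks.
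\end{proof}

\begin{lem}\label{lem:flexible}
Each flexible $Q\in\mc V$ is free and undistorted in $G$.
\end{lem}
\begin{proof}
An elementary subgroup is cyclic or lies in a member of $\mc H$. Hence:
\begin{itemize}
\item[$(*)$] a one-edge $(\mc A,\mc H)$--splitting has cyclic edge groups or is universally elliptic.
\end{itemize}
Let $T'$ be a JSJ tree over cyclic subgroups relative to $\mc H$, with finitely generated vertex groups. Some refinement $\widehat T$ of $T$ maps equivariantly onto $T'$. Each edge group $E$ of $T'$ therefore contains an edge group of $\widehat T$. The latter is nontrivial, so it has finite index in $E$. Thus $E$ is elliptic in $T$, and hence in every universally elliptic $(\mc A,\mc H)$--tree. By $(*)$ and the choice of $T'$, the group $E$ is elliptic in every one-edge $(\mc A,\mc H)$--splitting, and so in every $(\mc A,\mc H)$--tree.

Since $T$ is a JSJ tree, it follows that $Q$ lies in a vertex group $Q'$ of $T'$. Being flexible and finitely generated, $Q$ is non-elliptic in some one-edge $(\mc A,\mc H)$--splitting. This splitting is not universally elliptic, so it is cyclic by $(*)$. Hence $Q'$ is flexible in $T'$. It is not slender, as $Q$ contains $F_2$ by (R1). By Theorem~\ref{thm:JSJ}(2), $Q'$ is the group of a compact surface. If the surface were closed, there would be no incident edges and $G$ would equal $Q'$. So $Q'$ is free, and it is undistorted by Lemma~\ref{lem:undistorted}. Both properties pass to the finitely generated subgroup $Q$.
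\end{proof}

For a rigid group $V=G_w\in\mc V$, consider the groups of the edges at $w$, together with the members of $\mc H$ that fix only $w$. These form finitely many $V$--conjugacy classes of finitely generated groups. Let $\mc K_V$ be a set of representatives. It has two properties.
\begin{enumerate}
\item[(K1)] For each singular block $c$, the group $V\cap N_c$ is $V$--conjugate into a member of $\mc K_V$. Indeed, if $N_c$ fixes a vertex other than $w$, then $V\cap N_c$ fixes an edge at $w$.
\item[(K2)] $V$ has no splitting over elementary subgroups relative to $\mc K_V$. Such a splitting would refine $T$ to an $(\mc A,\mc H)$--tree in which $V$ is not elliptic.
\end{enumerate}

\subsection{Degenerations}

Keep the setting of Section~\ref{sub:JSJ}. For a finite set $F\subseteq G$, define
\[ \tau(F):=\min_{x\in X}\max_{f\in F}d(x,fx). \]

\begin{prop}\label{prop:degeneration}
Let $V\in\mc V$ be rigid, with a finite generating set $F$, and let $\varphi\in\Aut(G)$. Let $\mu_n\geq 1$ be such that $\|\varphi^n(k)\|\preceq\mu_n$ for each element $k$ of each group in $\mc K_V$. Then $\tau(\varphi^nF)\preceq\mu_n$.
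\end{prop}
\begin{proof}
Set $\tau_n:=\tau(\varphi^nF)$, and suppose that $\tau_n/\mu_n\to\infty$ along a non-principal ultrafilter. We will contradict (K2).

\smallskip
{\bf Step~1.} \emph{The limiting tree.}
We use the Bestvina--Paulin construction \cite{Bes88,Pau91}. Let $V$ act on $(X,d/\tau_n)$ through $\varphi^n$, take a point attaining $\tau_n$ as basepoint, and pass to the ultralimit. By minimality of $\tau_n$, the limiting action has no fixed point. The ultralimit carries an invariant complete CAT(0) metric that is bi-Lipschitz to the given one, so orbits are unbounded. They are then unbounded in the corresponding ultralimit of some $X_v$. Let $R$ be the $V$--minimal subtree of this $\R$--tree.

Translation lengths in trees pass to the limit, so all elements of the groups in $\mc K_V$ are elliptic in $R$. These groups are finitely generated, hence elliptic by Serre's lemma. Since $\varphi^n$ permutes blocks, Lemma~\ref{lem:arc} shows that pointwise stabilisers of (nondegenerate) arcs of $R$ are elementary.

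Suppose that all these stabilisers are trivial. Then $R$ is not a line, because $V$ is torsion-free and non-abelian, and Theorem~\ref{thm:Rips} contradicts (K2). So we may assume that some $g\in V\setminus\{1\}$ fixes an arc $I$. Let $c$ be the block of $g$.

\smallskip
{\bf Step~2.} \emph{After shrinking $I$, each $h\in V$ for which $I\cap hI$ is an arc fixes this arc pointwise.}
The group $V\cap N_c$ fixes a point $o\in R$. This follows from (K1) if $c$ is singular, and from ellipticity of $g$ if $c$ is cyclic. Shrink $I$ so that the distance to $o$ is injective on it. If $I\cap hI$ is an arc, it is fixed by both $g$ and $hgh^{-1}$. These elements then lie in the same block, so $h\in N_c$ and $h$ fixes $o$. For $\xi\in I\cap hI$, the points $\xi$ and $h^{-1}\xi$ of $I$ are equidistant from $o$, and hence equal.

\smallskip
{\bf Step~3.} \emph{There is $\xi\in I$ whose stabiliser is elementary and whose orbit meets every arc in a finite set.}
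Let $I'$ be obtained from $I$ by removing the countably many points that arise as one-point intersections $I\cap hI$. Let $\xi\in I'$. By Step~2, we have $V\xi\cap I=\{\xi\}$, and each element fixing $\xi$ fixes an arc of $I$. So the nontrivial elements of $V_\xi$ lie in $c$.

Let $L\subseteq R$ be an arc. The map $L\cap VI'\to I'$ given by $h\xi\mapsto\xi$ is well defined, and it is an isometry on each piece of a countable Borel partition of its domain. Its fibre over $\xi$ is $V\xi\cap L$. Hence
\[ \int_{I'}\#(V\xi\cap L)\,d\xi\leq{\rm length}(L), \]
and $V\xi\cap L$ is finite for almost every $\xi$. Choose $\xi\in I'$ such that this holds for all the segments $[o,fo]$ with $f\in F$. By minimality, each arc of $R$ is covered by finitely many translates of these segments. This completes Step~3.

\smallskip
Form the bipartite graph whose vertices are the points of $V\xi$ and the components of $R\setminus V\xi$, joining a point to each component whose closure contains it. By Step~3, this is a simplicial tree with elementary edge groups. The groups in $\mc K_V$ are elliptic in it. The group $V$ is not, by minimality of $R$. Passing to the minimal subtree, we contradict (K2).
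\end{proof}

\section{Growth of automorphisms}\label{sect:growth}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. The inductive step is Proposition~\ref{prop:step}.

\subsection{The inductive step}\label{sub:step}

We first convert bounds on $\tau$ into bounds on word length.

\begin{lem}\label{lem:anchor}
Let $\varphi\in\Aut(G)$ preserve a singular subgroup $S$ that is $(\lambda,p)$--slow for $\varphi$. Let $F\subseteq G$ be a finite non-elementary set containing an element $g$ with $Z_G(g)\leq S$. If $\tau(\varphi^nF)\preceq n^q\lambda^n$, then $F$ is $(\lambda,p+q+1)$--slow for $\varphi$.
\end{lem}
\begin{proof}
Set $\mu_n:=n^q\lambda^n$, and let $x_n\in X$ attain $\tau(\varphi^nF)$. We have $Z_G(\varphi^n(g))\leq S$, so Lemma~\ref{lem:projection} applies to $\varphi^n(g)$ and $x_n$. The set $Y$ of that lemma is at finite Hausdorff distance from $S$. Hence there are $z_n\in S$ with $d(x_n,z_n)\preceq\mu_n$, and so
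\begin{equation}\label{eq:anchor}
|z_n^{-1}\varphi^n(f)z_n|\preceq\mu_n\qquad\text{for all }f\in F.
\end{equation}
Set $z_0:=1$. As $\varphi$ is Lipschitz, \eqref{eq:anchor} also holds with $\varphi(z_{n-1})$ in place of $z_n$. The set $\varphi^nF$ is non-elementary, so Lemma~\ref{lem:arc} shows that the elements $u_n:=\varphi(z_{n-1})^{-1}z_n$ satisfy $|u_n|\preceq\mu_n$. They lie in $S$, which is undistorted and $(\lambda,p)$--slow. From $z_n=\varphi^{n-1}(u_1)\varphi^{n-2}(u_2)\cdots u_n$, we obtain
\[ |z_n|\preceq\sum_{j=1}^n\mu_j\,(n-j+1)^p\lambda^{n-j}\preceq n^{p+q+1}\lambda^n. \]
Together with \eqref{eq:anchor}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:step}
Suppose that $G$ is nontrivial, does not split over the trivial group, and is neither a virtual product nor a closed surface group. If all proper $G$--parabolic subgroups have standard growth, then so does $G$.
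\end{prop}
\begin{proof}
Consider the vertex-stabilisers of $\mc Y$ and the flexible members of $\mc V$. The former are proper $G$--parabolic subgroups by Lemma~\ref{lem:network}, and the latter are free and undistorted by Lemma~\ref{lem:flexible}. So all these groups are undistorted and have standard growth. They form finitely many conjugacy classes, and one exponent $p$ serves for all of them.

Let $\varphi\in\Aut(G)$. After taking a power, $G_\varphi$ acts neatly on $\mc Y$ and $\mc B$. Each of the above groups is the stabiliser of a vertex of $\mc Y$ or $\mc B$, and we restrict to it the elements of $Gt$ fixing that vertex. Let $\lambda$ be the largest of $1$ and the finitely many stretch factors that arise. Then $\lambda$ is realised for $\varphi$. Abbreviating $(\lambda,q)$--slow to \emph{$q$--slow}, we will show that $G$ is $(2p+3)$--slow for some element of $Gt$.

\smallskip
{\bf Step~1.} \emph{Stabilisers of blocks.}
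Let $c$ be a singular block. By Lemma~\ref{lem:graph} applied to $\mc Y$, the group $N_c$ is $(p+1)$--slow for every $s\in Gt$ that normalises a singular subgroup meeting $c$. If $\mc V=\emptyset$, then $G=N_c$ for some such $c$ and we are done. So assume that $\mc V\neq\emptyset$. If $c\in\mc C$ is cyclic, then $N_c\cong\Z$ is $0$--slow for every $s\in Gt$ fixing $c$.

\smallskip
{\bf Step~2.} \emph{Each rigid $V\in\mc V$ is $(2p+2)$--slow for some element of $Gt$ normalising it.}
Let $F$ be a finite, non-elementary generating set of $V$. By Lemma~\ref{lem:B}, each group in $\mc K_V$ lies in some $N_c$ with $c\in\mc C$. Conjugacy lengths do not depend on the choice of element of $Gt$. So Step~1 and Proposition~\ref{prop:degeneration} give $\tau(\varphi^nF)\preceq n^{p+1}\lambda^n$. This bound is also independent of the representative of the outer class.

Suppose first that $V$ contains an element $g$ of a singular block $c$. We may assume that $g\in F$. Choose a singular subgroup $S\geq Z_G(g)$, and an element $s\in Gt$ normalising $S$ for which $S$ is $p$--slow. By Lemma~\ref{lem:anchor}, $V$ is $(2p+2)$--slow for $s$. Let $s'\in Gt$ fix the edge $(V,c)$ of $\mc B$. Both $s$ and $s'$ preserve $c$, so $s's^{-1}\in N_c$. By Step~1 and \eqref{eq:change}, the group $V$ is $(2p+2)$--slow for $s'$ as well.

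Suppose instead that $V$ meets no singular block. Then each group in $\mc K_V$ lies in $N_c$ for a cyclic block $c\in\mc C$, and Proposition~\ref{prop:degeneration} applies with $\mu_n=1$. Let $\psi$ be conjugation by an element of $Gt$ normalising $V$. As $\tau(\psi^nF)$ is bounded and $G$ acts cofinitely on $X$, two of the maps $\psi^n|_V$ differ by a conjugation in $G$. So a positive power of $\psi$ agrees on $V$ with conjugation by an element of $N_G(V)=V$. Hence $V$ is $1$--slow for $\psi$.

\smallskip
{\bf Step~3.} \emph{Conclusion.}
The vertex-stabilisers of $\mc B$ are the members of $\mc V$ and the groups $N_c$ with $c\in\mc C$. By Steps~1 and~2 and the choice of $\lambda$, each is $(2p+2)$--slow for an element of $Gt$ fixing the corresponding vertex. Since $\mc B$ is connected, Lemma~\ref{lem:graph} shows that $G$ is $(2p+3)$--slow for any of these elements.
\end{proof}

\subsection{Proof of the main theorem}

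\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
We show by induction on the number $r$ of vertices of $\G$ that every convex-cocompact $G\leq A_\G$ has standard growth. This is clear for cyclic groups, and so for $r\leq 1$. In the inductive step, proper $G$--parabolic subgroups have standard growth by Lemma~\ref{lem:parabolic}.

A free factor $G_1$ of $G$ is again convex-cocompact in $A_\G$. Indeed, a geodesic between two points of $G_1$ lies in $X$, so it stays close to a uniform quasi-geodesic in a Cayley graph of $G$. For generators adapted to the free product, a path that leaves $G_1$ can only return through the vertex where it left. So the geodesic stays uniformly close to $G_1$. By \cite[Theorem~H]{Hag08}, the convex hull of such a quasi-convex set lies in a bounded neighbourhood of it, as required. In view of Proposition~\ref{prop:combination}(3), we may now assume that $G$ is non-cyclic and does not split over the trivial group.

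Suppose that $G$ is a virtual product. Apply Lemmas~\ref{lem:join}(3) and~\ref{lem:parabolic}(2) to $G$, and then repeatedly to each resulting factor that is a virtual product. We obtain a finite-index subgroup $L_1\x\dots\x L_a\x\Z^m$, where each $L_i$ is convex-cocompact in a RAAG with fewer than $r$ vertices, and is neither cyclic nor a virtual product. The $L_i$ are centreless by Lemma~\ref{lem:join}(2), so parts~(1) and~(2) of Proposition~\ref{prop:combination} apply. Closed surface groups are covered by Proposition~\ref{prop:combination}(4), and all remaining groups by Proposition~\ref{prop:step}. This completes the induction.

By Proposition~\ref{prop:combination}(1), all virtually special groups have standard growth. Together with Lemma~\ref{lem:lower}, this gives Theorem~\ref{thm:B}. Theorem~\ref{thm:A} follows, since $H_0\x\Z^m$ is a surface group or a free product when $m=0$, and has a free abelian direct factor otherwise.
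\end{proof}

\begin{rmk}
Suppose that $G=A_\G$. Then $G$--parabolic subgroups and free factors are again RAAGs. If $\G$ is connected and has at least two vertices, all standard generators lie in one singular block $c$. So $G=N_c$, and the proof of Proposition~\ref{prop:step} ends with Step~1, taking $\lambda$ from the vertex-stabilisers of $\mc Y$ alone. Thus, for RAAGs, the induction never meets more general special groups, and it uses neither Theorem~\ref{thm:JSJ} nor Theorem~\ref{thm:Rips}.
\end{rmk}

\end{document}
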